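\documentclass[11pt]{article}

\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\1}{\mathbf 1}

\title{Antipode--Neighbor Bounds:\\ Constants, Extremizers, and Arbitrary Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For a measure on $\R^d$ whose support has diameter at most one, let
$\cN_\delta$ and $\cA_\eps$ be the masses of the pairs at distance at most
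$\delta$ and at least $1-\eps$. Korsky proved that
$\cN_\eps\ge c_d\eps^{(d-1)/2}\cA_\eps$. We prove a stronger inequality
which gives $c_d=4^{-d}/(2\sqrt d)$; exponential dependence on $d$ is
necessary. We then determine the largest value of $\cA_\eps/\cN_\delta$
up to a factor $1+o(1)$ whenever the two small parameters have different
orders. A weighted sphere packing in a ball is asymptotically optimal for
$\delta\ll\eps$, and a star is asymptotically optimal for $\eps\ll\delta$.
For $\delta=\eps$, the ball loses a factor exponential in $d$. Finally, for
$\delta\le\eps$, we determine the largest ratio in every normed space up
to a factor $e^{O(d)}$. The main tool in the Euclidean case is a Hilbert
inequality, with the best constant, for sets of diameter one.
\end{abstract}

\section{Introduction}

We assume $d\ge2$ and put $n=d-1$. The closed Euclidean unit ball of $\R^d$
is $B$, Lebesgue measure is $|\cdot|$, surface measure is $\sigma$, and
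$\omega_j$ is the volume of the unit ball of $\R^j$. Subscripts on
$\lesssim$ and $O$ list the parameters on which the implied constants may
depend. A set is \emph{$\delta$-separated} if all distances between its
points exceed $\delta$. We write $\Delta_j$ for the sphere packing density
of $\R^j$, so that
\[
  \rho_j:=2^j\Delta_j/\omega_j
\]
is the supremal number of points per unit volume of a $1$-separated set.

Call a nonzero finite positive Borel measure $\mu$ on $\R^d$
\emph{admissible} if its support has diameter at most $1$. For $\delta>0$
and $0\le\eps<1$, let
\begin{gather*}
  \cN_\delta(\mu):=(\mu\times\mu)\{|x-y|\le\delta\},\qquad
  \cA_\eps(\mu):=(\mu\times\mu)\{|x-y|\ge1-\eps\},\\
  R(\delta,\eps):=\sup_{\mu\text{ admissible}}
  \cA_\eps(\mu)/\cN_\delta(\mu).
\end{gather*}

Korsky \cite{Korsky} proved Steinerberger's conjecture
\cite{Steinerberger} that $\cN_\eps\ge c_d\eps^{(d-1)/2}\cA_\eps$. The
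exponent is optimal. The constant is left unspecified, and following it
through the proof gives $c_d=d^{-\Theta(d)}$. Our first theorem controls
all scales of antipodality by a single integral and gives $\log(1/c_d)$ its
correct order.

\begin{theorem}[Explicit antipode--neighbor estimate]\label{thm:explicit}
For every admissible $\mu$ and every $\delta>0$,
\begin{equation}\label{eq:strong}
  \iint\frac{d\mu(x)\,d\mu(y)}{\bigl((1+\delta)^2-|x-y|^2\bigr)^{(d+1)/2}}
  \le\sqrt d\,\Bigl(\frac2\delta\Bigr)^d\cN_\delta(\mu).
\end{equation}
In particular, for every $0<\eps<1$,
\begin{equation}\label{eq:explicit}
  \cN_\eps(\mu)\ge\frac{4^{-d}}{2\sqrt d}\,\eps^{(d-1)/2}\cA_\eps(\mu).
\end{equation}
\end{theorem}

When $\delta$ and $\eps$ have different orders, we find the exact constant.
Let $\lambda(\eps)$ be the norm of the integral operator with kernel
$\1_{\{|x-y|\ge1-\eps\}}$ on $L^2(\frac12B)$, and let $\gamma_d$ be the norm
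of the operator with kernel $(1-s-t)_+^{n/2}$ on $L^2(0,1)$. Let $s_n$ be
the area of a cap of angular radius $\pi/6$ in $S^n$.

\begin{theorem}[Exact asymptotics]\label{thm:exact}
Fix $d\ge2$.
\begin{enumerate}
\item[(a)] If $\delta/\eps\to0$ and $\delta+\eps<1$, then
$R(\delta,\eps)\sim\rho_d\,\delta^{-d}\lambda(\eps)$. If also $\eps\to0$,
then
\[
  R(\delta,\eps)\sim
  2^{n/2}\omega_n\gamma_d\,\rho_d\cdot\eps^{(d+1)/2}\delta^{-d}.
\]
\item[(b)] If $\delta\to0$ and $\eps/\delta\to0$, then
\[
  R(\delta,\eps)\sim\sqrt{\rho_ns_n}\cdot\delta^{-(d-1)/2}.
\]
\end{enumerate}
\end{theorem}

For instance, the planar constant in (b) is $\sqrt{\pi/3}$. Part (a)
suggests that measures on a ball of diameter one might be asymptotically
optimal for $\delta=\eps$ too. This is false in high dimensions. Let
$C_d^-$ and $C_d^+$ be the lower and upper limits of
$\eps^{n/2}R(\eps,\eps)$ as $\eps\to0$.

\begin{theorem}[Equal scales]\label{thm:diagonal}
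As $d\to\infty$,
\[
  (65/64)^{d/4-o(d)}\,8^{n/2}\Delta_n
  \le C_d^-\le C_d^+\le(4+4\sqrt2)^{d/2+o(d)}.
\]
If only measures on $\frac12B$ are allowed, the upper limit is at most
$4d\cdot8^{n/2}\Delta_n$.
\end{theorem}

The last theorem removes the Euclidean hypothesis. For an origin-symmetric
convex body $K\subset\R^d$ with support function $h_K$, define $R_K$ like
$R$, with all distances and diameters measured in the norm with unit ball
$K$. The largest relative volume of a cap of depth $\eps$ is
\[
  v_K(\eps):=\max_{h_K(u)=1}\frac{|\{x\in K:u\cdot x\ge1-\eps\}|}{|K|}.
\]

\begin{theorem}[Arbitrary norms]\label{thm:norms}
For every such $K$ and all $0<\delta\le\eps<1$,
\[
  2^{-d}\,\frac{v_K(\eps)}{\delta^d}\le R_K(\delta,\eps)
  \le2\cdot16^d\,\frac{v_K(\eps)}{\delta^d}.
\]
\end{theorem}

Since $v_B(\eps)\asymp_d\eps^{(d+1)/2}$, the case $K=B$, $\delta=\eps$
recovers the theorem of \cite{Korsky}.

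\subsection*{Sharpness}

For surface measure on the sphere of radius $1/2$, the neighbors and the
antipodes of a point form caps of chordal radii $\eps$ and
$\sqrt{2\eps-\eps^2}$. Hence $c_d\le2^{-n/2}$, and \eqref{eq:explicit}
shows that the best $c_d$ is $e^{-\Theta(d)}$. We do not determine the
exact constant when $\delta=\eps$, nor its exponential rate. By Theorem
\ref{thm:diagonal}, any upper bound for that rate is also a sphere packing
bound.

For $\eps>0$, Theorem \ref{thm:exact} remains true if only counting
measures of finite sets are allowed. Indeed, we may contract an admissible
measure slightly, convolve it with a much smaller ball, and take a large
random sample. Thus the supremum over finite sets is at least
$R(\delta',\eps')$ for all $\delta'>\delta$ and $\eps'<\eps$.

\subsection*{Idea of the proof}

If $f$ lives on a set of diameter one, its autocorrelation is positive
definite and supported in $B$. After averaging over rotations, it becomes a
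sum of autocorrelations of functions on $\frac12B$. The ball therefore
maximizes the $L^2$ norm of every nonnegative radial kernel among sets of
diameter one. A Schur test on the ball then gives
\begin{equation}\label{eq:hilbert}
  \iint\frac{f(x)f(y)}{(1-|x-y|^2)^{(d+1)/2}}\,dx\,dy
  \le\frac\pi2\,\omega_n\|f\|_2^2 .
\end{equation}

We pass from measures to functions by spreading out the mass at each point,
and each result uses its own way of spreading. Balls of radius $\delta/2$
give Theorem \ref{thm:explicit}. Disjoint cells of volume $\delta^d/\rho_d$
give Theorem \ref{thm:exact}(a). For part (b), we spread a point along the
directions in which the convex hull of the support is nearly flat, and call
the number of these directions its rank. Antipodal pairs whose ranks sum to
more than $n$ are negligible by \eqref{eq:hilbert}. Pairs whose ranks sum
to less than $n$ are too few to matter. When the sum is $n$, an
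orthogonality argument leaves only the ranks $0$ and $n$, and these form
nearly disjoint stars.

\subsection*{Related work}

After the first planar bound of Steinerberger \cite{Steinerberger} and its
improvement in \cite{KorskySpectral}, Dam\'asdi and Ploscaru \cite{DP}
determined $R(\delta,\eps)$ in the plane up to an unspecified constant
factor. They also located the transition at $\delta=\eps$. Korsky
\cite{Korsky} found the order of $R(\eps,\eps)$ in every fixed dimension,
using an $L^2$ bound for supporting caps. Upper bounds of the orders in
Theorem \ref{thm:exact} follow from his result by subdivision and
monotonicity; the content of Theorem \ref{thm:exact} is the constants.
Reductions to a graph eigenvalue, up to constant factors, appear in
\cite{Steinerberger,KorskySpectral,DP}. The exact reduction used here is
the argument of Motzkin and Straus \cite{MS}.

The decomposition of radial positive definite functions in Section
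\ref{sec:ball} is due to Rudin \cite{Rudin}; see also \cite{EGR}.
Kolountzakis and R\'ev\'esz \cite{KR} applied it to Tur\'an's extremal
problem, which corresponds to a constant kernel. The contour rotation in
Proposition \ref{prop:norm-hilbert} follows the Fej\'er--Riesz proof of
Hilbert's inequality. Closely related Hilbert-type operators on a convex
domain, with the reciprocal volume of a Macbeath region as kernel, are
studied by Bampouras and Perfekt \cite{BP} and Bampouras \cite{Bampouras}.
We also use a labeling argument of Erd\H{o}s and Szekeres \cite{ES}, the
orthogonality argument of Erd\H{o}s for unit distances \cite{Erdos}, and
Blichfeldt's idea of enlarging the balls of a packing \cite{Blichfeldt}.

\section{Extremality of the Ball}\label{sec:ball}

We write $\widehat f(\xi)=\int f(x)e^{-i\xi\cdot x}dx$. The Boas--Kac--Krein
theorem (see \cite{EGR}) says that if a continuous function supported in
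$[-1,1]$ has a nonnegative Fourier transform $H$, then $H=|E|^2$ on $\R$,
where $E$ is the Fourier transform of a function in
$L^2[-\frac12,\frac12]$.

\begin{proposition}[Comparison with the ball]\label{prop:ball}
Let $\kappa$ be a bounded, measurable, real radial function, and let
$\Lambda$ be the norm of the operator with kernel $\kappa(x-y)$ on
$L^2(\frac12B)$. If a real $f\in L^2(\R^d)$ vanishes outside a set of
diameter at most $1$, then
\[
  \iint\kappa(x-y)f(x)f(y)\,dx\,dy\le\Lambda\|f\|_2^2.
\]
\end{proposition}

\begin{proof}
By contracting slightly and mollifying, we may assume $f\in C_c^\infty$.
Let $g$ be the rotational average of $z\mapsto\int f(y+z)f(y)\,dy$. Then
$g$ is smooth and supported in $B$, $\widehat g\ge0$, $g(0)=\|f\|_2^2$, and
the double integral equals $\int\kappa g$.

The even function $H(s)=\widehat g(se_1)$ is the Fourier transform of a
marginal of $g$. Hence $H=|E|^2$ on $\R$, with $E$ entire and
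$|E(s)|\le Ce^{|\im s|/2}$. Write $E(s)=E_0(s^2)+sE_1(s^2)$ with $E_0,E_1$
entire. For $\xi\in\mathbb C^d$ put $\xi\cdot\xi=\sum\xi_j^2$ and
\[
  F_0(\xi):=E_0(\xi\cdot\xi),\qquad
  F_j(\xi):=\xi_jE_1(\xi\cdot\xi)\quad(1\le j\le d).
\]
For real $\xi$ and $s=|\xi|$,
\begin{equation}\label{eq:squares}
  \sum_{j=0}^d|F_j(\xi)|^2=\frac{|E(s)|^2+|E(-s)|^2}2=\widehat g(\xi),
\end{equation}
so $F_j\in L^2(\R^d)$. For complex $\xi$ and $s^2=\xi\cdot\xi$, we have
$2(\im s)^2=|s^2|-\re s^2\le2|\im\xi|^2$. Thus
$|F_j(\xi)|\le C'(1+|\xi|)e^{|\im\xi|/2}$, and the Paley--Wiener--Schwartz
theorem gives $F_j=\widehat{f_j}$ with $f_j\in L^2(\frac12B)$. By
\eqref{eq:squares}, $g$ is the sum of the autocorrelations of the $f_j$.
Therefore
\[
  \int\kappa g=\sum_j\iint\kappa(x-y)f_j(x)\overline{f_j(y)}\,dx\,dy
  \le\Lambda\sum_j\|f_j\|_2^2=\Lambda g(0).\qedhere
\]
\end{proof}

\begin{lemma}[The eigenvalue of the ball]\label{lem:lambda}
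The function $\eps^{-(d+1)/2}\lambda(\eps)$ is positive and continuous on
$(0,\infty)$, and it tends to $2^{n/2}\omega_n\gamma_d$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The kernel is nonzero and depends continuously on $\eps$ in
Hilbert--Schmidt norm. Since it is symmetric and nonnegative,
$\lambda(\eps)$ has a nonnegative eigenfunction. Averaging over rotations
makes this function radial, and it vanishes for $|x|<\frac12-\eps$.

For $x=p\alpha$ and $y=-q\beta$ with unit vectors $\alpha,\beta$,
\begin{equation}\label{eq:polar}
  |x-y|^2=(p+q)^2-pq|\alpha-\beta|^2.
\end{equation}
Put $p=\frac12-\eps s$ and $q=\frac12-\eps t$ with $s,t\in[0,1]$. Then
$|x-y|\ge1-\eps$ is equivalent to
\[
  pq|\alpha-\beta|^2\le\eps(1-s-t)\bigl(2-\eps(1+s+t)\bigr).
\]
For fixed $x$, this cuts from the sphere $|y|=q$ a cap of area
$(1+O_d(\eps))\,\omega_n(2\eps)^{n/2}(1-s-t)_+^{n/2}$. As $|dq|=\eps\,dt$,
the Rayleigh quotient of a nonnegative radial function $\phi(s)$ is
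$(1+O_d(\eps))\,\eps\omega_n(2\eps)^{n/2}$ times that of $\phi$ for the
kernel defining $\gamma_d$.
\end{proof}

\section{Hilbert Inequalities for Sets of Diameter One}

For an origin-symmetric convex body $K$, define the convex function
\[
  \Phi_K(z):=\int_{\R^d}e^{u\cdot z-h_K(u)}\,du\in(0,\infty].
\]
Analytic continuation of the Poisson kernel formula gives
\begin{equation}\label{eq:poisson}
  \Phi_B(z)=\frac{2(2\pi)^n}{\omega_n}(1-|z|^2)^{-(d+1)/2}\qquad(|z|<1).
\end{equation}

\begin{proposition}[Sharp Euclidean Hilbert inequality]\label{prop:hilbert}
Inequality \eqref{eq:hilbert} holds for every nonnegative $f\in L^2(\R^d)$
that vanishes outside a set of diameter at most $1$. Its constant is best
possible.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:ball} to $\min(\Phi_B,N)$ and let $N\to\infty$.
By \eqref{eq:poisson}, it suffices to show that $\Phi_B(x-y)$ has norm at
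most $\frac12(2\pi)^d$ on $L^2(\frac12B)$. After dilation, this is the
operator on $L^2(B)$ with kernel
\[
  \kappa(x,y)=\int_{\R^d}e^{u\cdot(x-y)-2|u|}\,du.
\]

\emph{The Schur test.}
Put $w(x)=(1-|x|^2)^{-1/2}$, $\nu=n/2$, and $c=(2\pi)^{(d+1)/2}$. The
modified Bessel functions satisfy
\begin{equation}\label{eq:bessel}
  \int_Be^{-u\cdot y}w(y)\,dy=\frac c2\,\frac{I_\nu(|u|)}{|u|^\nu},\qquad
  \int_{\R^d}e^{u\cdot x}\frac{K_\nu(|u|)}{|u|^\nu}\,du=\frac c2\,w(x)
  \quad(|x|<1).
\end{equation}
The first integral is half the Laplace transform of surface measure on
$S^d$. For the second, substitute
$r^{-\nu}K_\nu(r)=c\int_0^\infty(4\pi t)^{-(d+1)/2}e^{-t-r^2/4t}dt$ and
integrate in $u$, which leaves
$c\int_0^\infty(4\pi t)^{-1/2}e^{-t(1-|x|^2)}dt$.

For fixed $r>0$, $I_\nu(r)$ decreases and $K_\nu(r)$ increases in $\nu>0$
\cite[\S10.37]{DLMF}. Since $\nu\ge\frac12$,
\[
  \frac{K_\nu(r)}{I_\nu(r)}\ge\frac{K_{1/2}(r)}{I_{1/2}(r)}
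  =\frac\pi{e^{2r}-1}\ge\pi e^{-2r}.
\]
Together with \eqref{eq:bessel}, this gives
\[
  \int_B\kappa(x,y)w(y)\,dy\le\frac{c^2}{4\pi}\,w(x)=\frac12(2\pi)^dw(x).
\]
The kernel is symmetric and positive, so Schur's test applies.

\emph{The constant.}
Take $f(x)=\phi((\frac12-|x|)/\eps)$ with $0\le\phi\in C_c(0,\infty)$, and
let $\eps\to0$. In the coordinates of Lemma \ref{lem:lambda}, the integral
of the kernel in \eqref{eq:hilbert} over $|y|=q$ is asymptotic to
\[
  \int_{\R^n}\bigl(2\eps(s+t)+|v|^2\bigr)^{-(n+2)/2}dv
  =\frac{\omega_n}{2\eps(s+t)}.
\]
The kernel $1/(s+t)$ has norm $\pi$ on $L^2(0,\infty)$, so the constant
cannot be smaller than $\pi\omega_n/2$.
\end{proof}

\begin{proposition}[Hilbert inequality in a normed space]
\label{prop:norm-hilbert}
If $0\le f\in L^2(\R^d)$ vanishes outside a set $S$ with $S-S\subset K$,
then
\begin{equation}\label{eq:norm-hilbert}
  \iint\Phi_K(x-y)f(x)f(y)\,dx\,dy\le(2\pi)^d\|f\|_2^2.
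\end{equation}
Moreover, if $0<s<1$ and $1-s\le\|z\|_K<1$, then
\begin{equation}\label{eq:cap}
  \Phi_K(z)\ge\frac{(\pi/2)^d}{2v_K(s)|K|}.
\end{equation}
\end{proposition}

\begin{proof}
By contraction, mollification and Fatou's lemma, assume $f\in C_c^\infty$.
Its autocorrelation $g$ is smooth and supported in $K$. For
$\theta\in S^n$, consider the entire function
\[
  G_\theta(\zeta):=\zeta^{d-1}\int g(z)
  e^{\zeta(\theta\cdot z-h_K(\theta))}\,dz.
\]
Integration by parts shows that $G_\theta(\zeta)=O(|\zeta|^{-2})$ for
$\re\zeta\ge0$. We may therefore rotate the positive real axis onto the
positive imaginary axis, which gives
\[
  \int_0^\infty G_\theta(r)\,dr\le\int_0^\infty|G_\theta(ir)|\,dr
  =\int_0^\infty|\widehat f(r\theta)|^2r^{d-1}dr.
\]
Integration in $\theta$ and Plancherel's theorem prove
\eqref{eq:norm-hilbert}.

For \eqref{eq:cap}, let $L=(K-z)^\circ$ be the polar body and put
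$M=(K-z)\cap(z-K)$. Then $\Phi_K(z)=d!\,|L|$ and $M^\circ=\conv(L\cup-L)$.
Rogers and Shephard \cite{RS} proved $|\conv(L\cup-L)|\le2^d|L|$ for convex
bodies $L\ni0$, and Kuperberg \cite{Kuperberg} proved
$|M||M^\circ|\ge\pi^d/d!$ for origin-symmetric convex bodies $M$. Hence
$\Phi_K(z)\ge(\pi/2)^d/|M|$. Choose $u$ with $h_K(u)=1$ and
$u\cdot z=\|z\|_K$. At least half of $z+M\subset K$ lies in
$\{u\cdot x\ge1-s\}$, so $|M|\le2v_K(s)|K|$.
\end{proof}

\section{Separated Sets}

For a finite set $P$, let $G_\eps(P)$ be the adjacency matrix of the graph
that joins $x,y\in P$ when $|x-y|\ge1-\eps$. In that case we write
$x\sim y$ and call $y$ an antipode of $x$.

\begin{lemma}[Exact spectral reduction]\label{lem:reduction}
If $\delta+\eps<1$ and $\mu$ is admissible, then
$\cA_\eps(\mu)/\cN_\delta(\mu)$ is at most the supremum of $\|G_\eps(P)\|$
over $\delta$-separated $P\subset\supp\mu$. Consequently, $R(\delta,\eps)$
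is the supremum of $\|G_\eps(P)\|$ over $\delta$-separated sets of diameter
at most $1$.
\end{lemma}

\begin{proof}
Let $C$ be the first supremum, and consider $\cA_\eps-C\cN_\delta$ on
finitely supported measures on $\supp\mu$. Two atoms within distance
$\delta$ are not antipodes, so this quadratic form is affine in the amount
of mass moved from one to the other. We can thus remove one of them without
decreasing the form. Eventually the support is $\delta$-separated, and the
form is nonpositive. Hence $\cA_\eps\le C\cN_\delta$ for all these
measures.

Normalize $\mu$ and apply this to $N$ independent samples. Taking
expectations gives
$N(N-1)\cA_\eps(\mu)\le C\bigl(N(N-1)\cN_\delta(\mu)+N\bigr)$, and we let
$N\to\infty$. Conversely, weighting $P$ by a nonnegative top eigenvector
gives the ratio $\|G_\eps(P)\|$.
\end{proof}

\begin{lemma}[Cells of optimal volume]\label{lem:cells}
If $P\subset\R^d$ is finite and $\delta$-separated, there are disjoint
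measurable sets $V_x\subset x+\delta B$, $x\in P$, each of volume
$\delta^d/\rho_d$.
\end{lemma}

\begin{proof}
Bezdek \cite{Bezdek} proved that a finite packing of congruent balls
occupies at most the fraction $\Delta_d$ of the union of the concentric
balls of twice the radius. Thus $|Q+\delta B|\ge\#Q\cdot\delta^d/\rho_d$
for every $Q\subset P$. The balls $x+\delta B$ cut their union into
finitely many regions. The inequality is Hall's condition for assigning
the volume of these regions to centers whose balls contain them, with each
center receiving $\delta^d/\rho_d$. The max-flow min-cut theorem gives such
an assignment, and we divide each region accordingly.
\end{proof}

We next define ranks. Let $P$ be finite and $\delta$-separated, let
$0<\eta<1/8$, and put
\[
  \tau:=\eta\delta,\qquad S:=\conv P+\tau B,\qquad
  M_x:=\{v:|v|\le\delta/2,\ x\pm v\in S\}\quad(x\in P).
\]
Each $M_x$ is convex, symmetric, and contains $\tau B$. The sets $x+M_x$
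are disjoint. Choose $v_1,v_2,\ldots\in M_x$, each at distance at least
$\delta/8$ from the linear span of the earlier ones, until no further
choice is possible. Let $F_x$ be their span. The \emph{rank} of $x$ is
$\dim F_x$, and $P_j$ is the set of points of rank $j$.

\begin{lemma}[Points of a given rank]\label{lem:rank}
If $x\in P_j$, then $|M_x|\gtrsim_d\eta^{-j}\tau^d$. Every ball of radius
$r\ge\delta$ contains $O_{d,\eta}((r/\delta)^j)$ points of $P_j$.
\end{lemma}

\begin{proof}
The set $M_x$ contains $\pm v_1,\ldots,\pm v_j$ and $\tau B\cap F_x^\perp$.
Their convex hull has volume $\gtrsim_d\delta^j\tau^{d-j}$.

Write $\Pi_F$ for orthogonal projection onto $F$. Split the points of $P_j$
in the given ball into $O_d(1)$ classes, on each of which
$\|\Pi_{F_x}-\Pi_F\|\le1/8$ for a fixed $j$-dimensional $F$. Split each
class into $O_d((r/\delta)^j)$ groups whose projections to $F$ have
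diameter at most $\delta/2$. Partition $S^n$ into $N=O_{d,\eta}(1)$ color
classes of diameter at most $\eta$. We claim that each group has at most
$2^N$ points.

Label a point by the set of colors of the directions from it to the other
points of its group. Suppose that $x'\ne x$ have the same label, and let
$e$ be the direction from $x'$ to $x$. Then the direction $e'$ from $x$ to
some point of the group satisfies $|e-e'|\le\eta$. Both $x-\delta e/2$ and
$x+\delta e'/2$ lie in $\conv P$, so $\delta e/2\in M_x$. However,
$|\Pi_Fe|\le1/2$, and hence $|\Pi_{F_x}e|\le5/8$. Thus $\delta e/2$ is at
distance at least $3\delta/16$ from $F_x$, contrary to the construction
of $F_x$.
\end{proof}

\begin{lemma}[Complementary positive ranks]\label{lem:orthogonal}
Fix $\eta$, and let $j,l\ge1$ with $j+l=n$. As $\delta,\eps\to0$, the
number of edges between $P_j$ and $P_l$ is $o(\delta^{-n})$, uniformly over
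$\delta$-separated sets $P$ of diameter at most $1$.
\end{lemma}

\begin{proof}
Suppose that this fails along a sequence of sets $P\subset B$. Give each
point of $P_j$ mass $\delta^j$ and each point of $P_l$ mass $\delta^l$. By
Lemma \ref{lem:rank}, a subsequence of these two measures has weak limits
$\alpha$ and $\beta$, which give balls of radius $r$ mass $O(r^j)$ and
$O(r^l)$. In particular, $\alpha$ vanishes on points and on spheres of
dimension less than $j$, and likewise for $\beta$ and $l$.

The closed sets $\{1-t\le|x-y|\le1\}$ have $(\alpha\times\beta)$-measure
bounded below independently of $t>0$. Hence $\{|x-y|=1\}$ has positive
measure. By two applications of H\"older's inequality, the tuples
\[
  (x_0,\ldots,x_{j+1},y_0,\ldots,y_{l+1})
  \quad\text{with } |x_a-y_b|=1\text{ for all }a,b
\]
have positive $(\alpha^{j+2}\times\beta^{l+2})$-measure.

For $a\le j+1$, the affine hull of $x_0,\ldots,x_{a-1}$ has dimension at
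most $j$, so it meets the unit sphere about $y_0$ in an $\alpha$-null set.
Thus the $x_a$ are affinely independent for almost every such tuple, and so
are the $y_b$. But $(x_a-x_0)\cdot(y_b-y_0)=0$ for all $a,b$. This gives
orthogonal subspaces of total dimension $(j+1)+(l+1)=d+1$, which is
impossible.
\end{proof}

We will use the standard asymptotics of best packing \cite{BHS}. If $T$ is
a compact piece of a smooth $j$-dimensional submanifold, with piecewise
smooth boundary, then its largest $\delta$-separated subsets have
\begin{equation}\label{eq:packing}
  (\rho_j\sigma(T)+o(1))\,\delta^{-j}
\end{equation}
points and become equidistributed in $T$ as $\delta\to0$.

\begin{lemma}[Degrees and codegrees]\label{lem:degree}
Let $\delta\to0$ and $\eps/\delta\to0$. In a $\delta$-separated set of
diameter at most $1$, every point has at most
$(\rho_ns_n+o(1))\delta^{-n}$ antipodes, and any two distinct points have
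$o(\delta^{-n})$ common antipodes. Both bounds are uniform in the set.
\end{lemma}

\begin{proof}
For $y\sim x$, put $u_y=(y-x)/|y-x|$, so that $|y-x-u_y|\le\eps$. The $u_y$
form a $(\delta-2\eps)$-separated subset of $S^n$ of diameter at most
$1+2\eps$. Fix a decomposition of $S^n$ into pieces of diameter at most $t$
with piecewise smooth boundaries. The union of the occupied pieces has
diameter at most $1+2\eps+2t$. Caps maximize area among subsets of $S^n$ of
a given angular diameter less than $\pi/2$ (Schmidt's isodiametric
inequality; see \cite{BS}). The union therefore has area at most
$s_n+O_d(\eps+t)$. Apply \eqref{eq:packing} to each piece, and then let
$t\to0$.

If also $y\sim x'$, then $\bigl||y-x|^2-|y-x'|^2\bigr|\le2\eps$. With
$e=(x'-x)/|x'-x|$, this gives
\[
  \bigl|e\cdot u_y-\tfrac12|x'-x|\bigr|\le\eps/\delta+\eps.
\]
These $u_y$ are $(\delta/2)$-separated and lie in a zone of width $o(1)$,
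so there are $o(\delta^{-n})$ of them.
\end{proof}

\section{Smoothing and Proofs of the Main Theorems}

For $D\ge1$, let $\kappa_D(z)=(D^2-|z|^2)^{-(d+1)/2}$. By Proposition
\ref{prop:hilbert} and scaling, the kernel $\kappa_D(x-y)$ has norm at most
$\pi\omega_n/2$ on $L^2$ of any compact set of diameter at most $D$. Since
$\kappa_D$ is convex, Jensen's inequality shows that spreading point masses
symmetrically about their positions cannot decrease the integral of this
kernel.

In particular, let $\mu$ be admissible and put $f_r=\mu*\1_{rB}/|rB|$. The
inequality $\Gamma(a+\frac12)\le\sqrt a\,\Gamma(a)$ gives
$\omega_n/\omega_d\le\sqrt{(d+1)/(2\pi)}$, so
$\pi\omega_n/2\le\sqrt d\,\omega_d$. Hence
\begin{equation}\label{eq:smoothing}
  \iint\kappa_{1+2r}(x-y)\,d\mu(x)\,d\mu(y)
  \le\sqrt d\,\omega_d\|f_r\|_2^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Take $r=\delta/2$. Then
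\[
  \|f_r\|_2^2=\iint\frac{|(x+rB)\cap(y+rB)|}{|rB|^2}\,d\mu(x)\,d\mu(y)
  \le\frac{\cN_\delta(\mu)}{\omega_dr^d},
\]
and \eqref{eq:smoothing} gives \eqref{eq:strong}. For $\delta=\eps$, the
integrand in \eqref{eq:strong} is at least $(4\eps)^{-(d+1)/2}$ on
antipodal pairs. This gives \eqref{eq:explicit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(a)]
Let $P$ be $\delta$-separated with diameter at most $1$, and give it
weights $m_x\ge0$. With the cells of Lemma \ref{lem:cells}, put
$f=\sum m_x\1_{V_x}/|V_x|$. Then $\|f\|_2^2=\rho_d\delta^{-d}\sum m_x^2$,
and the support of $f$ has diameter at most $1+2\delta$. If $x\sim y$, all
distances between $V_x$ and $V_y$ are at least $1-\eps-2\delta$.
Proposition \ref{prop:ball}, rescaled, and Lemma \ref{lem:reduction} give
\begin{equation}\label{eq:upper}
  R(\delta,\eps)\le\rho_d\delta^{-d}(1+2\delta)^d\lambda(\eps+4\delta).
\end{equation}

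For the converse, fix $\rho'<\rho_d$ and choose $L$ and a $1$-separated
$L\mathbb Z^d$-periodic set with at least $\rho'L^d$ points in each period
cube. Dilate it by $\delta$, so that the cubes have diameter
$\ell=\sqrt d\,L\delta=o(\eps)$. Let $f$ be a nonnegative eigenfunction for
$\lambda(\eps-4\ell)$, dilated to the ball of diameter $1-2\ell$. The pairs
counted by the dilated kernel are at distance at least $1-\eps+2\ell$.

Form $\mu$ by dividing the mass of $f$ in each cube equally among the
points of that cube. Mass moves by at most $\ell$, so $\mu$ is admissible
and
\[
  \cA_\eps(\mu)\ge(1-2\ell)^d\lambda(\eps-4\ell)\|f\|_2^2.
\]
Cauchy--Schwarz in each cube gives
$\cN_\delta(\mu)\le\delta^d\|f\|_2^2/\rho'$. By Lemma \ref{lem:lambda},
both $\lambda(\eps+4\delta)$ and $\lambda(\eps-4\ell)$ are asymptotic to
$\lambda(\eps)$. Letting $\rho'\uparrow\rho_d$ matches \eqref{eq:upper},
and the same lemma gives the second formula.
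\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(b)]
Take the origin together with a largest $\delta$-separated subset of a cap
of angular radius $\pi/6$ in $S^n$. This set has diameter $1$, and its
graph contains a star with $(\rho_ns_n+o(1))\delta^{-n}$ leaves. The norm
of a star is the square root of its number of leaves, which proves the
lower bound.

For the upper bound, fix $0<\eta<1/8$. Eventually $\eps\le\tau=\eta\delta$.
Let $P$ be $\delta$-separated with diameter at most $1$, and let $G_{jl}$
be the block of $G_\eps(P)$ indexed by $P_j\times P_l$.

\emph{Blocks with $j+l>n$.}
For nonnegative vectors $a$ on $P_j$ and $b$ on $P_l$, set
\[
  f=\sum_xa_x\frac{\1_{x+M_x}}{|M_x|},\qquad
  g=\sum_yb_y\frac{\1_{y+M_y}}{|M_y|}.
\]
Both are supported in $S$, which has diameter at most $D=1+2\tau$. If
$x\sim y$, then $D^2-|x-y|^2\le7\tau$. Jensen's inequality, the norm bound
for $\kappa_D$, and Lemma \ref{lem:rank} give
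\begin{align*}
  \sum_{x\sim y}a_xb_y
  &\le(7\tau)^{(d+1)/2}\iint\kappa_D(x-y)f(x)g(y)\,dx\,dy\\
  &\lesssim_d\tau^{(d+1)/2}\tau^{-d}\eta^{(j+l)/2}\|a\|_2\|b\|_2
  =\eta^{(j+l-n)/2}\delta^{-n/2}\|a\|_2\|b\|_2.
\end{align*}
Hence $\|G_{jl}\|\lesssim_d\sqrt\eta\,\delta^{-n/2}$, with a constant
independent of $\eta$.

\emph{Blocks with $j+l<n$, or with $j+l=n$ and $j,l\ge1$.}
These have $o(\delta^{-n})$ nonzero entries, by Lemmas \ref{lem:rank} and
\ref{lem:orthogonal} respectively. Their norms are therefore
$o(\delta^{-n/2})$.

\emph{The blocks $G_{0n}$ and $G_{n0}$.}
Together they form a symmetric matrix of norm $\|G_{0n}\|$. By Lemma
\ref{lem:rank}, $G_{0n}G_{0n}^{\mathsf T}$ has $O_{d,\eta}(1)$ rows. By
Lemma \ref{lem:degree}, its diagonal entries are at most
$(\rho_ns_n+o(1))\delta^{-n}$ and its other entries are $o(\delta^{-n})$.
Thus $\|G_{0n}\|^2\le(\rho_ns_n+o(1))\delta^{-n}$.

Adding the blocks and using Lemma \ref{lem:reduction}, we obtain
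\[
  \limsup\delta^{n/2}R(\delta,\eps)\le\sqrt{\rho_ns_n}+O_d(\sqrt\eta).
\]
Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diagonal}]
\emph{The upper bound.}
By Lemma \ref{lem:reduction}, we may assume that $\supp\mu$ is
$\eps$-separated. Take $r=\eps/\sqrt2$. The vectors from any point to the
atoms within distance $r$ have pairwise negative inner products, so there
are at most $d+1$ of them. Hence $\|f_r\|_2^2\le(d+1)\cN_\eps(\mu)/|rB|$.
Since $(1+2r)^2-(1-\eps)^2=(2+2\sqrt2)\eps+\eps^2$, inequality
\eqref{eq:smoothing} gives
\[
  C_d^+\le(d+1)\sqrt d\;2^{d/2}(2+2\sqrt2)^{(d+1)/2}.
\]

\emph{Measures on the ball.}
Let $x\sim y$ in an $\eps$-separated subset of $\frac12B$, with $\eps$
small, and put $e=-x/|x|$. The convex function $a\mapsto|y+ae|$ is at most
$\frac12$ at $0$ and at least $1-\eps$ at $|x|$. Hence
$|y+e/2|\ge1-\eps$, which implies $y\cdot e\ge\frac12-2\eps$. The antipodes
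of $x$ thus lie in a cylinder of height $2\eps$ and radius $\sqrt{2\eps}$.
Cut it into $2d$ layers of height $\eps/d$. The points in one layer project
to an $\eps\sqrt{1-d^{-2}}$-separated subset of the base. Since
$(1-d^{-2})^{-n/2}\le2$, formula \eqref{eq:packing} bounds every degree by
$(4d+o(1))\Delta_n(8/\eps)^{n/2}$. The norm of a graph is at most its
largest degree, so Lemma \ref{lem:reduction} proves the last assertion.

\emph{A mixture of the sphere and the star.}
Write $n=m+k$ with $m,k\ge1$, and $\R^d=\R^{m+1}\times\R^k$. Fix
$0<t<\frac12$ and a closed cap $U\subset S^m$ of diameter $1-2t$. For
$w\in\R^k$ with $|w|\le t$, let $q(w)=\sqrt{1-|w|^2}-\frac12$. Define
\[
  X:=\{(-\alpha/2,0):\alpha\in U\},\qquad
  Y:=\{(q(w)\beta,w):\beta\in U,\ |w|\le t\}.
\]
By \eqref{eq:polar}, the squared distance between points of $X$ and $Y$ is
$1-\frac12q(w)|\alpha-\beta|^2\in[\frac34,1]$. Changing $w$ moves a point
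of $Y$ by at most $2t$, and changing $\beta$ moves it by at most $1-2t$.
So $X\cup Y$ has diameter at most $1$. The area element of $Y$ is at least
$q(w)^md\sigma(\beta)\,dw$.

Let $Q$ be a largest $\eps$-separated subset of $Y$. Rotate a largest
$\eps$-separated subset of $\frac12S^m$ uniformly at random, and let $P$ be
its intersection with $X$. By \eqref{eq:packing},
$\mathbb E\,\#P\sim\rho_m\sigma(U)(2\eps)^{-m}$. For $y=(q\beta,w)$, the
antipodes in $X$ are given by $|\alpha-\beta|^2\le(4\eps-2\eps^2)/q$. The
number $N_y$ of antipodes in $P$ therefore satisfies
\[
  \mathbb EN_y\sim\rho_m\omega_m(\eps q)^{-m/2},
\]
uniformly for $\beta$ in compact subsets of the interior of $U$.

Testing $G_\eps(P\cup Q)$ on the indicator of $P$ gives
$R(\eps,\eps)^2\,\#P\ge\sum_{y\in Q}N_y^2$. Take expectations, and use
$\mathbb EN_y^2\ge(\mathbb EN_y)^2$ and the equidistribution of $Q$. The
factors $q^{-m}$ and $q^m$ cancel, leaving
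$(C_d^-)^2\ge\rho_n\rho_m\omega_m^22^m\omega_kt^k$. As $t\uparrow\frac12$,
this becomes
\begin{equation}\label{eq:mixture}
  (C_d^-)^2\ge8^mb\,\Delta_n\Delta_m,\qquad
  b:=\omega_m\omega_k/\omega_n.
\end{equation}

Put $p=k/n$. The beta integral gives
\begin{equation}\label{eq:beta}
  \frac1b=\Bigl(\frac n2+1\Bigr)\int_0^1x^{k/2}(1-x)^{m/2}dx
  \le d\,p^{k/2}(1-p)^{m/2}.
\end{equation}
To compare $\Delta_m$ with $\Delta_n$, intersect a nearly optimal periodic
$1$-separated subset of $\R^m\times\R^k$ with a random translate of the
tube $\R^m\times\{|w|\le\sqrt p/2\}$. The projection to $\R^m$ is
$\sqrt{1-p}$-separated, so
\[
  \rho_n\omega_k(\sqrt p/2)^k\le\rho_m(1-p)^{-m/2}.
\]
By \eqref{eq:beta}, it follows that $\Delta_m\ge\Delta_n/d$. Finally, take
$k=\lceil n/65\rceil$. Then \eqref{eq:beta} gives
$8^{-k}b\ge(65/64)^{n/2-o(n)}$, and \eqref{eq:mixture} yields the lower
bound.
\end{proof}

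\begin{proof}[Proof of Theorem \ref{thm:norms}]
Let $C$ be a cap attaining $v_K(\eps)$, put $a=2^{-d}|C|$, and let $\mu$ be
Lebesgue measure on $\frac12(C\cup-C)\subset\frac12K$. All pairs with one
point in each half are antipodal, so $\cA_\eps(\mu)\ge2a^2$. Also
$\cN_\delta(\mu)\le2a\delta^d|K|$. This proves the lower bound.

Now let $\mu$ be any measure admissible for the norm. Put $D=1+\delta$ and
$f=\mu*\1_{\delta K/2}/|\delta K/2|$. As in the Euclidean case,
$\|f\|_2^2\le(2/\delta)^d\cN_\delta(\mu)/|K|$. Jensen's inequality and
\eqref{eq:norm-hilbert}, applied to $DK$, give
\[
  \iint\Phi_{DK}(x-y)\,d\mu(x)\,d\mu(y)
  \le(4\pi/\delta)^d\,\cN_\delta(\mu)/|K|.
\]
An antipodal pair satisfies $1-s\le\|x-y\|_{DK}<1$ with
$s=(\eps+\delta)/D\ge\eps$. A homothety of ratio $\eps/s$, centered at a
point of $K$ on the supporting hyperplane, maps a cap of depth $s$ into a
cap of depth $\eps$. Hence
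\[
  D^dv_K(s)\le(1+\delta/\eps)^dv_K(\eps)\le2^dv_K(\eps).
\]
By \eqref{eq:cap}, the integrand is at least $(\pi/4)^d/(2v_K(\eps)|K|)$ on
antipodal pairs. Therefore
$\cA_\eps(\mu)\le2\cdot16^dv_K(\eps)\delta^{-d}\cN_\delta(\mu)$.
\end{proof}

\end{document}
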